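\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{defin}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dd}{\mathrm{d}}

\title{A short counting proof of macroscopic cycles for the interchange and quantum Heisenberg models on random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Poudevigne-Auboiron proved that the interchange process and the quantum Heisenberg model have macroscopic cycles on random $d$-regular graphs. We give a short self-contained proof of these results, with the same thresholds and the same explicit bound. The pairing model and the sparsity of small sets are replaced by one crude count of graphs. This count also gives macroscopic cycles at every fixed large time in the cases where only a time average was controlled, including the interchange process.
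\end{abstract}

\section{Introduction and statement of the results}

The interchange model \cite{Harris} builds a random permutation from transpositions along the edges of a graph. Giving each cycle a weight $2$ turns it into T\'oth's representation of the quantum Heisenberg ferromagnet \cite{Toth}. In both models the main question is whether long cycles appear. Macroscopic cycles are known on the complete graph \cite{Schramm,Berestycki,Bjornberg} and on the Hamming graph \cite{AKM}. The interchange model also has long cycles on the hypercube \cite{KMU}, and infinite cycles on regular trees \cite{Angel,Hammond} and on the lattice in dimension at least five \cite{ElboimSly}. Random regular graphs were treated by Poudevigne-Auboiron \cite{P}, whose method Klippel \cite{Klippel} extended to other loop models and other sparse graphs.

That method has two halves. One half shows that every small set of vertices spans few edges. In \cite{P} this takes the pairing model, the limiting probability that a pairing is simple, a binomial domination, a Chernoff bound, Stirling's formula and a sum over the sizes of the sets. We use none of these. We look at the whole partition into cycles instead of one cycle at a time, and it is then enough to know that there are at least $(n/4d)^{dn/2}$ $d$-regular graphs on $n$ vertices. The other half differentiates the partition function to show that many edges have both ends in the same cycle. We keep this idea of \cite{P}, which is related to the cycle counting in \cite{Berestycki,KMU}, and reduce it to a single lemma covering both models. The proof quotes no result on random graphs or quantum spin systems.

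We now define the models. Let $(V,E)$ be a simple graph with $V=\{1,\dots,n\}$ and $m$ edges. Write $\tau_{xy}$ for the transposition of $x$ and $y$, and $N(\sigma)$ for the number of cycles of a permutation $\sigma$. The interchange process $(X_t)_{t\ge0}$ starts at the identity and, for each edge $xy$, jumps from $\sigma$ to $\tau_{xy}\sigma$ at rate $1$. For $\theta>0$ put
\[
Z_\theta(t)=\E\big(\theta^{N(X_t)}\big),\qquad
\Prob_{\theta,t}(A)=\frac{\E\big(\theta^{N(X_t)}1_A\big)}{Z_\theta(t)},
\]
and let $\E_{\theta,t}$ be the corresponding expectation. The interchange model is $\theta=1$ and the Heisenberg model is $\theta=2$. Let $A_\eta$ be the event that $X_t$ has a cycle with more than $\eta n$ vertices. Finally, $p_{d,n}$ is the uniform measure on simple $d$-regular graphs on $V$, and limits are taken as $n\to\infty$ with $dn$ even.

\begin{defin}
Let $\kappa=\frac{\theta\log\theta}{\theta-1}$ for $\theta\ne1$, and $\kappa=1$ for $\theta=1$. For $d>2(1+\theta)$, let
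\[
T(\theta,d)=\frac{\kappa}{\frac d2-(1+\theta)}.
\]
\end{defin}

The next two statements are Theorems 1 and 2 of \cite{P}. The first concerns integer weights and a fixed time.

\begin{theo}\label{th:integer}
Let $\theta\ge2$ be an integer, $d>2(1+\theta)$ and $t>T(\theta,d)$. There are $c,\eta>0$ such that
\[
p_{d,n}\big(\Prob_{\theta,t}(A_\eta)\ge c\big)\longrightarrow1 .
\]
\end{theo}

(The statement in \cite{P} formally allows $d=2\theta+2$, where $T$ is infinite and there is nothing to prove.) The second holds for all weights, at the price of an average over time.

\begin{theo}\label{th:average}
Let $\theta>0$ and $d>2(1+\theta)$. For every $\epsilon\in(0,\frac{d-2}{2})$ there is $\eta>0$ such that, for all $b\ge a\ge0$,
\begin{equation}\label{eq:average}
p_{d,n}\left(\int_a^b\Prob_{\theta,t}(A_\eta)\,\dd t\ge
\frac{(b-a)\left(\frac d2-(1+\theta)(1+\epsilon)\right)-\kappa}
{(1+\theta)\left(\frac d2-1-\epsilon\right)}\right)\longrightarrow1 .
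\end{equation}
For every $\delta>0$ there are $c,\eta>0$ such that, for all $a\ge0$,
\begin{equation}\label{eq:sometime}
p_{d,n}\big(\Prob_{\theta,t}(A_\eta)\ge c\text{ for some }t\in[a,a+T(\theta,d)+\delta]\big)\longrightarrow1 .
\end{equation}
\end{theo}

Sections \ref{sec:graphs} and \ref{sec:models} contain the complete proof of both theorems. Section \ref{sec:fixed} is not needed for them. It uses the same count to remove the time average, which \cite{P,Klippel} do only for integers $\theta\ge2$.

\begin{theo}\label{th:fixed}
Let $\theta>0$, $d>2(1+\theta)$ and $\mu=\min(\theta,1/\theta)$. The conclusion of Theorem \ref{th:integer} holds for every
\[
t>\frac1{1+\mu}\log\frac{d}{d-2(1+\theta)} .
\]
\end{theo}

For the interchange model this threshold is $\frac12\log(1+\frac4{d-4})$, which is smaller than $T(1,d)$. For other weights it can be larger than $T(\theta,d)$.

\section{A counting result for $d$-regular graphs}\label{sec:graphs}

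Suppose that the vertices are shared roughly evenly among $q$ colours. Writing down the colouring costs a factor $q$ per vertex, and then saves a factor of order $q$ per monochromatic edge. So few graphs can have many more than $n$ monochromatic edges. Since $q$ can be as large as we like, we may lose any factor $C^n$ along the way. There is no such room in a statement about all small sets, which a single dense subgraph of bounded size can violate.

Counting coloured regular graphs is a classical idea, used in much sharper forms in \cite{Bollobas,BS}. Merging small parts before a union bound is familiar from work on modularity \cite{MS}.

\begin{lem}\label{lem:count}
Let $d\ge3$ and $\epsilon>0$. There is $\eta>0$ such that, for large $n$, the following holds with $p_{d,n}$-probability at least $1-2^{-n}$: for every partition of $V$ into parts of size at most $\eta n$, at most $(1+\epsilon)n$ edges have both ends in the same part.
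\end{lem}

\begin{proof}
Here $m=dn/2$. Take $\eta=1/q$ with $q$ a positive integer, and call a graph bad if some partition violates the conclusion.

\emph{There are few bad graphs.} Take a bad graph and colour the parts of its partition one at a time, giving each part the colour in $\{1,\dots,q\}$ that so far covers the fewest vertices. Every colour ends up on at most $n/q+\eta n=2n/q$ vertices, and more than $(1+\epsilon)n$ edges are monochromatic.

List the edges as $x_1y_1,\dots,x_my_m$, always taking for $x_i$ the smallest vertex that lies on fewer than $d$ of the edges already listed. Then $x_i$ is determined by $y_1,\dots,y_{i-1}$, so the word $y_1\cdots y_m$ determines the graph. There are at most $q^n$ choices for the colouring and $2^m$ for the set of steps $i$ at which $x_iy_i$ is monochromatic. Given these and the earlier letters, $y_i$ has at most $2n/q$ possible values at such a step, and at most $n$ at any other. The number of bad graphs is therefore at most
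\begin{equation}\label{eq:bad}
q^n\,2^m\,(2n)^m\,q^{-(1+\epsilon)n}=(4n)^m q^{-\epsilon n}.
\end{equation}

\emph{There are many graphs.} Write $n=k(d+1)+r$ with $d<r\le2d+1$. As $dr$ is even, we can put a fixed $d$-regular circulant graph on $r$ of the vertices. Split the others into $d+1$ fixed groups of size $k$, and join every two groups by an arbitrary perfect matching. Since $e(d+1)<4d$ and $r$ is bounded, for large $n$ this gives
\begin{equation}\label{eq:all}
(k!)^{d(d+1)/2}\ge(k/e)^{m-dr/2}\ge\Big(\frac n{4d}\Big)^m
\end{equation}
distinct $d$-regular graphs.

The proportion of bad graphs is thus at most $\big((16d)^{d/2}q^{-\epsilon}\big)^n$, and it suffices to choose $q$ with $q^\epsilon\ge2(16d)^{d/2}$.
\end{proof}

\section{The interchange and quantum models}\label{sec:models}

By Lemma \ref{lem:count}, small cycles cannot contain many more than $n$ edges in total. We now show that, after enough time, the cycles contain on average at least about $m/(1+\theta)$ edges. The shortfall is measured as follows.

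\begin{defin}
Let $S(\sigma)$ be the number of edges with both ends in the same cycle of $\sigma$, and let
\[
D(t)=m-(1+\theta)\,\E_{\theta,t}\big(S(X_t)\big).
\]
\end{defin}

The identity \eqref{eq:derivative} below is the one used in \cite{P}. The trace formula is that of \cite{Toth,Ueltschi}, and Jensen's inequality plays the part that log-convexity has in \cite{P}.

\begin{lem}\label{lem:deficit}
On any graph with $n$ vertices:
\begin{itemize}
\item[(i)] $\int_a^bD(t)\,\dd t\le\kappa n$ for all $\theta>0$ and $b\ge a\ge0$;
\item[(ii)] $tD(t)\le\kappa n$ for all integers $\theta\ge2$ and all $t\ge0$.
\end{itemize}
\end{lem}

\begin{proof}
Multiplying a permutation by $\tau_{xy}$ splits a cycle in two if $x$ and $y$ lie in the same cycle, and merges two cycles otherwise. Hence
\begin{equation}\label{eq:derivative}
-\frac{Z_\theta'(t)}{Z_\theta(t)}
=\E_{\theta,t}\Big((1-\theta)S(X_t)+(1-\theta^{-1})\big(m-S(X_t)\big)\Big)
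=\frac{\theta-1}{\theta}\,D(t).
\end{equation}
Since $Z_\theta$ stays between $1$ and $\theta^n$, the integral of the left side over $[a,b]$ has absolute value at most $n|\log\theta|$. This proves (i) for $\theta\ne1$. On a fixed graph both sides of (i) are continuous in $\theta$, so it holds for $\theta=1$ too.

For (ii), note that $\theta^{N(\sigma)}$ is the number of maps $f:V\to\{1,\dots,\theta\}$ with $f\circ\sigma^{-1}=f$. The process $f\circ X_t^{-1}$ is the Markov chain on these $\theta^n$ maps that exchanges the values at the ends of each edge at rate $1$. Its generator $L$ is a symmetric matrix, and so has real eigenvalues $-\lambda_i$. Thus
\[
Z_\theta(t)=\sum_f\Prob\big(f\circ X_t^{-1}=f\big)=\operatorname{Tr}e^{tL}=\sum_{i=1}^{\theta^n}e^{-t\lambda_i}.
\]
Jensen's inequality for the probability weights $w_i=e^{-t\lambda_i}/Z_\theta(t)$ gives
\[
-t\,\frac{Z_\theta'(t)}{Z_\theta(t)}=\sum_iw_i\,t\lambda_i
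\le\log\sum_iw_ie^{t\lambda_i}=\log\frac{\theta^n}{Z_\theta(t)}\le n\log\theta ,
\]
which is (ii) by \eqref{eq:derivative}.
\end{proof}

The two theorems now come from the same inequality.

\begin{proof}[Proof of Theorems \ref{th:integer} and \ref{th:average}]
Let $\epsilon\in(0,\frac{d-2}2)$, take $\eta$ from Lemma \ref{lem:count}, and consider any $d$-regular graph satisfying the conclusion of that lemma. Then $S(X_t)\le(1+\epsilon)n$ outside $A_\eta$, while $S(X_t)\le m=dn/2$ on $A_\eta$. Taking expectations and rearranging, we get for all $t\ge0$
\begin{equation}\label{eq:main}
\Prob_{\theta,t}(A_\eta)\ge
\frac{\frac d2-(1+\theta)(1+\epsilon)-D(t)/n}{(1+\theta)\left(\frac d2-1-\epsilon\right)} .
\end{equation}

Integrating and using Lemma \ref{lem:deficit}(i) gives \eqref{eq:average}. If $b-a=T(\theta,d)+\delta$, the numerator in \eqref{eq:average} does not depend on $a$ and tends to $\delta(\frac d2-1-\theta)>0$ as $\epsilon\to0$. Fix $\epsilon$ small enough that it is positive. The integrand is somewhere at least its mean value, which proves \eqref{eq:sometime}.

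In the setting of Theorem \ref{th:integer}, Lemma \ref{lem:deficit}(ii) gives $D(t)/n\le\kappa/t<\frac d2-(1+\theta)$. So for small $\epsilon$ the right side of \eqref{eq:main} is at least a positive constant independent of $n$.
\end{proof}

\section{Removing the time average}\label{sec:fixed}

So far we have examined all the edges at the same time. We now examine each edge at its first opportunity to make a swap, using the standard construction of the process from clocks and fair coins. The proportion $1/(1+\theta)$ then comes from turning over one coin, and no derivative is needed.

\begin{proof}[Proof of Theorem \ref{th:fixed}]
Call the elements of $V\times\{1,\dots,d\}$ ports. Give each port an independent Poisson clock of rate $1$ on $[0,t]$, and each ring an independent fair coin. The law of these data $\omega$ does not depend on the graph. In a $d$-regular graph, attach the port $(x,i)$ to the edge from $x$ to its $i$-th smallest neighbour. Start a particle named $v$ at each vertex $v$. When a port rings and its coin shows heads, swap the two particles on its edge. Each edge rings at rate $2$ and swaps at rate $1$, so we may take $X_s(v)$ to be the position of particle $v$ at time $s$.

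The \emph{pair} of an edge that rings consists of the two particles on it just before its first ring. Let $S^*$ be the number of edges that ring and whose pair lies in one cycle of $X_t$.

\emph{The mean of $S^*$.} Consider an edge with pair $\{u,v\}$. Turning over the coin of its first ring preserves $\Prob$, leaves the pair unchanged, and replaces $X_t$ by $X_t\tau_{uv}$. Exactly one of these two permutations has $u$ and $v$ in the same cycle, and it has one cycle fewer than the other. So under $\Prob_{\theta,t}$, given that an edge rings, it counts in $S^*$ with probability exactly $1/(1+\theta)$.

To bound the chance that an edge never rings, fix the clocks and coins of all other edges. Under $\Prob$ the number $K$ of swaps on our edge is Poisson with mean $t$, and inserting a swap multiplies $\theta^{N(X_t)}$ by at least $\mu$. The conditional $\Prob_{\theta,t}$-probability of no ring is therefore at most $e^{-2t}/\E(\mu^K)=e^{-(1+\mu)t}$. Hence
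\begin{equation}\label{eq:coin}
\E_{\theta,t}(S^*)\ge\frac{1-e^{-(1+\mu)t}}{1+\theta}\,m .
\end{equation}

\emph{The count.} Let $\epsilon>0$, $\eta=1/q$ and $B=\{S^*>(1+\epsilon)n\}\setminus A_\eta$. We fix $\omega$ and count the graphs for which $B$ occurs. For such a graph, colour the cycles of $X_t$ as in Lemma \ref{lem:count}. Each colour is carried by at most $2n/q$ particles, and more than $(1+\epsilon)n$ edges have a monochromatic pair.

Go through the rings in order of time. Whenever a port rings whose edge is not yet listed, write down the port at the other end. Then do the same for the ports that remain unmatched, in lexicographic order. This word of $m$ ports determines the graph. At each ring, $\omega$ and the letters already written determine the current positions of all particles. So, given the colouring of the particles, a letter has at most $2dn/q$ possible values when the pair is monochromatic, and at most $dn$ otherwise. The bound \eqref{eq:bad} thus holds with an extra factor $d^m$. By \eqref{eq:all}, for large $n$ and every $\omega$, the event $B$ occurs for a proportion at most $(16d^2)^mq^{-\epsilon n}$ of the graphs.

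\emph{Conclusion.} On every graph $\Prob_{\theta,t}(B)\le\mu^{-n}\Prob(B)$. By Fubini's theorem, the $p_{d,n}$-mean of $\Prob_{\theta,t}(B)$ is at most $\mu^{-n}(16d^2)^mq^{-\epsilon n}$, which is at most $4^{-n}$ if $q$ is a large enough constant. By Markov's inequality, $\Prob_{\theta,t}(B)\le2^{-n}$ with $p_{d,n}$-probability at least $1-2^{-n}$. On such a graph, \eqref{eq:coin} and the inequality $S^*\le(1+\epsilon)n+m1_{A_\eta}+m1_B$ give
\[
\Prob_{\theta,t}(A_\eta)\ge\frac{1-e^{-(1+\mu)t}}{1+\theta}-\frac{2(1+\epsilon)}d-2^{-n}.
\]
The assumption on $t$ says that the first term exceeds $2/d$, so it remains to take $\epsilon$ small.
\end{proof}

\end{document}
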